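\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{{\bf M}}
\newcommand{\Nn}{{\bf N}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[A Kobayashi--Ochiai inequality for mlds]{A Kobayashi--Ochiai inequality for minimal log discrepancies of generalized pairs}
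\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14B05, 14J45, 14J17}

\begin{abstract}
We show that, on an lc generalized pair which is Fano of index $\iota$ over a lower-dimensional base, every divisor computing a relative minimal log discrepancy has a center of relative dimension at least $\iota-1$. The same holds in each twisted sector of a finite automorphism. As applications, we obtain a Lefschetz theorem for minimal log discrepancies, and we prove that twisted minimal log discrepancies are constant in families of log Calabi--Yau pairs over $\Pp^1$ with trivial moduli part. The results hold in every dimension, without NQC or complete intersection assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are quasi-projective and defined over $\Cc$.

Generalized pairs (\emph{g-pairs}) were introduced in \cite{BZ16}. Liu and Xie \cite{LX22} constructed minimal models for two basic classes of lc g-pairs. Minimal models or Mori fiber spaces have since been constructed for all projective lc $\Qq$-g-pairs \cite{OAI26}, and arbitrary minimal model programs have been shown to terminate under bigness or ampleness assumptions on the boundary \cite{Has26,HH26}. The main remaining problem is termination without such assumptions. Shokurov \cite{Sho04} reduced it to two conjectures on minimal log discrepancies (\emph{mlds}): lower semicontinuity and the ascending chain condition (ACC). Landi recently proved the first. We need only the klt case.

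\begin{thm}[{\cite[Theorem 1.1]{Lan26}}]\label{thm: lsc}
For a klt pair $(X,\Delta)$, the function $x\mapsto\mld_x(X,\Delta)$ is lower semicontinuous on the closed points of $X$.
\end{thm}

We prove neither the ACC nor the termination of flips. Our results concern a narrower question: where can a divisor computing an mld be centered? When the mld is zero the center is an lc center, and subadjunction and vanishing theorems apply. For example, on a log Fano pair of index $\iota$, subadjunction \cite{Kaw98} and the Hilbert polynomial argument of Kobayashi and Ochiai \cite{KO73} show that lc centers have dimension at least $\iota-1$. These tools are not available when the mld is positive. We show that the bound still holds.

We work in the presence of an automorphism $\gamma$ of finite order, possibly the identity. A \emph{$\gamma$-valuation} is a divisorial valuation $v$ such that $v(h)\equiv\theta\pmod\Zz$ whenever $h\neq0$ and $\gamma^*h=e^{2\pi\sqrt{-1}\theta}h$. For a g-pair $(X,B,\Mm)/U$ and a point $u\in U$, we denote by $\mld_\gamma(X/U\ni u,B,\Mm)$ the smallest log discrepancy of a $\gamma$-valuation with center $u$ on $U$. For $\gamma=\mathrm{id}$ this is the usual relative mld. For a smooth projective variety without boundary it is the smallest age of $\gamma$ at a fixed point. See Section \ref{sec: prelim} for details.

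\begin{thm}\label{thm: main}
Let $f\colon X\to T$ and $T\to U$ be surjective projective morphisms of normal varieties with $\dim T>\dim U$. Let $(X,B,\Mm)/U$ be an lc g-pair, and $\gamma$ an automorphism of finite order of $(X,B,\Mm)$ over $T$. Assume that
$$-(K_X+B+\Mm_X)-\iota f^*L$$
is nef$/U$ for a real number $\iota$ and an ample$/U$ Cartier divisor $L$ on $T$. Let $v$ be a $\gamma$-valuation with center $u$ on $U$, and let $m:=\mld_\gamma(X/U\ni u,B,\Mm)$.
\begin{enumerate}
\item If the center of $v$ on $T$ has relative dimension $d$ over $u$, then
$$a(v,X,B,\Mm)\geq m+\iota-1-d.$$
In particular, if $v$ computes $m$, then $d\geq\iota-1$.
\item If $0\leq D\sim_{\Qq,U}L$, and $k$ is an integer with $1\leq k\leq\iota$ and $\dim(T_u\cap\Supp D)<k$, then
$$a(v,X,B,\Mm)\geq m+(\iota-k)\lceil v(f^*D)\rceil.$$
\end{enumerate}
\end{thm}

The first application says that the mlds of a Fano fibration can be read off from a linear section.

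\begin{cor}\label{cor: lefschetz}
In Theorem \ref{thm: main}, assume that $\gamma=\mathrm{id}$, that $|L|$ is base-point-free, and that $u$ is not the generic point of $U$. Let $s<\iota$ be a positive integer, $X'$ the intersection of $s$ general members of $f^*|L|$, and $(X',B',\Mm')$ the possibly disconnected g-pair obtained by restriction. Then
$$\mld(X'/U\ni u,B',\Mm')=\mld(X/U\ni u,B,\Mm).$$
\end{cor}

The second application concerns families. Semipositivity of the moduli part in the canonical bundle formula limits how far the lc thresholds of fibers can drop. We obtain the analogous statement for positive log discrepancies.

\begin{thm}\label{thm: rigidity}
Let $(X,B,\Mm)$ be a projective lc g-pair, $f\colon X\to\Pp^1$ a contraction with fibers $X_p$, and $\gamma$ an automorphism of finite order of $(X,B,\Mm)$ over $\Pp^1$. Assume that
$$K_{X/\Pp^1}+B+\Mm_X\equiv\mu X_p,\qquad \mu<1,$$
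and let $m:=\mld_\gamma(X,B,\Mm)$.
\begin{enumerate}
\item We have $a(v,X,B,\Mm)\geq m+(1-\mu)v(X_p)$ for every $\gamma$-valuation $v$ and every closed point $p$. In particular, every valuation computing $m$ is horizontal over $\Pp^1$.
\item If $\mu=0$, then $\mld_\gamma(X/\Pp^1\ni p,B+X_p,\Mm)=m$ for every closed point $p$.
\item If $\mu=0$ and $(X,B+X_p,\Mm)$ is plt near $X_p$, then the g-pair $(X_p,B_p,\Mm^p)$ given by adjunction satisfies $\mld_\gamma(X_p,B_p,\Mm^p)=m$.
\end{enumerate}
\end{thm}

Semicontinuity alone would allow the mld to drop at a special fiber. By (3), it cannot drop when the moduli part is trivial. The bound on $\mu$ is sharp:

\begin{ex}
Let $\zeta$ be a primitive fifth root of unity, and let $\gamma$ act on $\Pp^4$ by the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^4)$. Let $X\subset\Pp^4\times\Pp^1$ be a general pencil of invariant quintics. Then $X$ is smooth and $K_{X/\Pp^1}\sim X_p$, so $\mu=1$. The automorphism has exactly five fixed points on $X$. Hence $\gamma$-valuations exist, and all of them are vertical over $\Pp^1$. In the notation of Theorem \ref{thm: main}, we have $\iota=1$ and $d=0$.
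\end{ex}

On smooth varieties, log discrepancies are codimensions of contact loci in arc spaces \cite{EMY03,ELM04}, and $\gamma$-valuations correspond to the twisted arcs of \cite{Yas04}. In that case our local result, Proposition \ref{prop: raise}, reflects Krull's principal ideal theorem on jet schemes. The congruence defining $\gamma$-valuations also appears in the local phase theorem of \cite{OAI26}. The distinction between (2) and (3) in Theorem \ref{thm: rigidity} is related to precise inversion of adjunction. This fails for lc divisors in general \cite{NS24}, and is deduced from semicontinuity for dlt pairs in \cite{PIA26}.

\medskip

\noindent\textit{Idea of the proof}. The argument resembles bend-and-break, with valuations in place of curves.
\begin{itemize}
\item We deduce from Theorem \ref{thm: lsc} that the order of a function along a valuation can be raised by one, at the cost of raising the log discrepancy by at most one. To do so, we encode the order conditions as ideals on a product with an affine space of large dimension.
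\item We run an MMP to contract the zero section of the line bundle $f^*L^{-1}$. On the resulting cone, each unit of order along the zero section contributes $\iota$ to the log discrepancy.
\item If the center of $v$ has relative dimension $d$, then raising the orders of $d+1$ functions forces one more unit of order along the zero section. Restricting back to $X$, we lower the log discrepancy by at least $\iota-(d+1)$.
\end{itemize}

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} contains preliminaries. In Section \ref{sec: local} we extend semicontinuity to g-pairs and $\gamma$-valuations, and prove the local result. In Section \ref{sec: cone} we construct the cone. The main theorems are proved in Section \ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

We follow \cite{KM98,HL22,LX22}. Boundaries and nef parts have real coefficients, and the nef part need not be NQC. When no base is named for a non-projective g-pair, the base is the variety itself. A variety $X$ is \emph{potentially klt} if $(X,\Delta)$ is klt for some $\Delta$. An automorphism of $(X,B,\Mm)$ is an automorphism of $X$ which preserves the divisor $B$ and the b-divisor $\Mm$.

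\subsection{Twisted valuations}

A \emph{divisorial valuation} is one of the form $v=c\cdot\ord_E$ with $c\in\Qq_{\geq0}$. Thus the trivial valuation is allowed. Its log discrepancy is $a(v,X,B,\Mm):=c\cdot a(E,X,B,\Mm)$. The restriction of a divisorial valuation to a subfield containing $\Cc$ is again divisorial.

\begin{defn}
Let $\gamma$ be an automorphism of finite order $\ell$ of an lc g-pair $(X,B,\Mm)$ over $U$. A divisorial valuation $v$ centered on $X$ is a \emph{$\gamma$-valuation} if $v(h)\equiv\theta\pmod\Zz$ for every nonzero $h\in\Cc(X)$ with $\gamma^*h=e^{2\pi\sqrt{-1}\theta}h$. For a not necessarily closed point $u\in U$, we define
$$\mld_\gamma(X/U\ni u,B,\Mm):=\inf\{a(v,X,B,\Mm)\mid v\text{ is a $\gamma$-valuation with center }u\text{ on }U\},$$
where $\inf\emptyset=+\infty$. We omit $U$ and $u$ when $U$ is a point.
\end{defn}

A $\gamma$-valuation takes values in $\frac1\ell\Zz$, and takes integer values on invariant functions. Its center is fixed pointwise by $\gamma$.

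Let $W\to X$ be an equivariant log resolution to which $\Mm$ descends, and let $\sum b_iE_i$ be the crepant boundary on $W$. Then
\begin{equation}\label{eq: snc}
a(v,X,B,\Mm)=a\Big(v,W,\sum E_i\Big)+\sum(1-b_i)v(E_i).
\end{equation}
All terms on the right are non-negative. So the log discrepancies of $\gamma$-valuations take only finitely many values below any bound, and the infimum in the definition is attained when it is finite.

We may choose $W$ so that distinct $E_i$ in the same orbit are disjoint. Let $\xi\in W$ be a point whose closure is fixed pointwise. Then $\Oo_{W,\xi}$ has regular parameters $x_j$ with $\gamma^*x_j=e^{2\pi\sqrt{-1}\theta_j}x_j$, which include equations of the $E_i$ through $\xi$. The monomial valuation with positive weights $w_j\equiv\theta_j\pmod\Zz$ is a $\gamma$-valuation, as one sees from initial forms. Its log discrepancy is
\begin{equation}\label{eq: monomial}
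\sum(1-b_j)w_j,
\end{equation}
where $b_j$ is the coefficient of $\{x_j=0\}$. Any divisorial valuation $v$ centered at $\xi$ has log discrepancy at least $\sum(1-b_j)v(x_j)$.

\subsection{Products}

Given a divisorial valuation $v$ of $\Cc(X)$ and rational numbers $w_1,\dots,w_N\geq0$, the \emph{Gauss extension} of $v$ to $\Cc(X)(y_1,\dots,y_N)$ is defined by
$$w\Big(\sum h_\alpha y^\alpha\Big)=\min_\alpha\Big(v(h_\alpha)+\sum\alpha_iw_i\Big).$$
Suppose that $v$ is a $\gamma$-valuation, and extend the action by $\gamma^*y_i=e^{2\pi\sqrt{-1}w_i}y_i$. Then $w$ is a $\gamma$-valuation.

\begin{lem}\label{lem: product}
Let $(X,B,\Mm)$ be a g-pair, and pull it back to $X\times\Aa^N$. Write $a(\cdot)$ for log discrepancies on either variety. If $w$ is a divisorial valuation centered on $X\times\Aa^N$ with restriction $v$ to $\Cc(X)$, then
$$a(w)\geq a(v)+\sum w(y_i).$$
Equality holds for Gauss extensions.
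\end{lem}
\begin{proof}
Choose $W$ as in \eqref{eq: snc}, ignoring the action, such that $v$ is trivial or a multiple of some $\ord_{E_i}$. Then $a(v,W,\sum E_i)=0$. By \eqref{eq: snc}, the difference of the two sides is the log discrepancy of $w$ with respect to the reduced snc divisor $\sum E_i\times\Aa^N+\sum\{y_i=0\}$. This is non-negative, and is zero for a Gauss extension.
\end{proof}

\subsection{Very exceptional divisors}

The next result goes back to \cite[Theorem 3.4]{Bir12}. Recall that a divisor whose image under a contraction has codimension at least two is very exceptional.

\begin{lem}[{\cite[Lemma 2.6]{LX22}, cf. \cite[Proposition 3.9]{HL22}}]\label{lem: very exceptional}
Let $(X,B,\Mm)/S$ be a $\Qq$-factorial lc g-pair with $X$ klt. Suppose that $K_X+B+\Mm_X\sim_{\Rr,S}D\geq0$, where $D$ is very exceptional over $S$. Then a $(K_X+B+\Mm_X)$-MMP$/S$ with scaling of an ample$/S$ divisor contracts $D$ and terminates.
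\end{lem}

\section{Raising orders of vanishing}\label{sec: local}

For a subvariety $C\subset X$, we write $\mld_C$ for the mld at the generic point of $C$.

\begin{lem}\label{lem: lsc gpair}
Let $(X,B,\Mm)$ be an lc g-pair with $X$ potentially klt. Let $C'\subset C\subsetneq X$ be subvarieties with $\dim C'=\dim C-1$. Then
$$\mld_{C'}(X,B,\Mm)\leq\mld_C(X,B,\Mm)+1.$$
\end{lem}
\begin{proof}
For a klt pair, the mld at a general closed point of $C$ is $\mld_C+\dim C$ \cite{Amb99}, and similarly for $C'$. So in this case the lemma follows from Theorem \ref{thm: lsc}.

In general, we may assume that $X$ is affine. Let $(X,\Delta)$ be klt. Let $h\colon W\to X$ be a log resolution of $B+\Delta$ and of the ideals of $C$ and $C'$, such that $\Mm$ descends to $W$. Let $B_W$ and $\Delta_W$ be the crepant boundaries, and pick $E\geq0$ with $-E$ ample$/X$. For $0<\eta'\ll\eta\ll1$, take a general effective divisor
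$$H\sim_\Rr(1-\eta)\Mm_W-\eta'E$$
with small coefficients, and let
$$\Gamma:=(1-\eta)B_W+\eta\Delta_W+\eta'E+H.$$
Then $(W,\Gamma)$ is sub-klt, $K_W+\Gamma\sim_{\Rr,X}0$, and $h_*\Gamma\geq0$. Thus $(X,h_*\Gamma)$ is a klt pair with crepant boundary $\Gamma$. We may choose $h$ and $E$ so that all these divisors, together with $h^{-1}(C)$ and $h^{-1}(C')$, have snc support.

By \eqref{eq: snc}, for both $(X,B,\Mm)$ and $(X,h_*\Gamma)$, the number $\mld_C$ is the smallest log discrepancy of a component of $h^{-1}(C)$ which dominates $C$. The same holds for $C'$. None of these components lies in $\Supp H$. Hence the two mlds of $(X,h_*\Gamma)$ tend to those of $(X,B,\Mm)$ as $\eta\to0$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem: lsc twisted}
Let $(X,B,\Mm)$ be an lc g-pair with $X$ potentially klt, and $\gamma$ an automorphism of $(X,B,\Mm)$ of finite order $\ell$. Let $v$ be a $\gamma$-valuation with center $C$, and $C'\subset C$ a subvariety of codimension one. Then there is a $\gamma$-valuation $v'$ with center $C'$ such that
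$$a(v',X,B,\Mm)\leq a(v,X,B,\Mm)+1.$$
\end{lem}
\begin{proof}
Write $a(\cdot)$ for log discrepancies, and fix an integer $N>\ell(a(v)+1)$. Let $\gamma$ act on $X\times\Aa^N$ with $\gamma^*y_i=e^{2\pi\sqrt{-1}/\ell}y_i$, and let $Y$ be the quotient. Since $N\geq2$, the quotient map is \'etale in codimension one. So the pulled back g-pair descends to an lc g-pair on $Y$, and restricting a valuation to $\Cc(Y)$ preserves its log discrepancy. By averaging a klt boundary on $X$, we see that $Y$ is potentially klt. The subvarieties $C\times\{0\}$ and $C'\times\{0\}$ are fixed pointwise. Let $\bar C$ and $\bar C'$ be their images in $Y$.

The Gauss extension of $v$ with all weights $1/\ell$ is a $\gamma$-valuation, so it is integer-valued on $\Cc(Y)$. By Lemma \ref{lem: product}, $\mld_{\bar C}\leq a(v)+N/\ell$. By Lemma \ref{lem: lsc gpair}, there is a prime divisor over $Y$ with center $\bar C'$ and log discrepancy at most $a(v)+N/\ell+1$. Extend its valuation to a valuation $w$ of $\Cc(X\times\Aa^N)$, and let $v'$ be the restriction of $w$ to $\Cc(X)$. The center of $v'$ is $C'$.

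The functions $y_1^\ell$ and $y_i/y_1$ are invariant. Hence there is $j\in\{1,\dots,\ell\}$ with $w(y_i)\equiv j/\ell\pmod\Zz$ for all $i$. As $w(y_i)>0$, Lemma \ref{lem: product} gives
$$a(v')+\frac{Nj}{\ell}\leq a(v)+\frac N\ell+1.$$
By the choice of $N$ we have $j=1$, and then $a(v')\leq a(v)+1$. Every eigenfunction of $\gamma$ is a power of $y_1$ times an invariant function. Thus $w$ is a $\gamma$-valuation, and so is $v'$.
\end{proof}

\begin{prop}\label{prop: raise}
Let $(X,B,\Mm)$ and $\gamma$ be as in Lemma \ref{lem: lsc twisted}. Let $z_0,\dots,z_r$ be nonzero invariant regular functions on $X$, let $c_0,\dots,c_r$ be positive integers, and let $v$ be a $\gamma$-valuation with $v(z_i)\geq c_i$ for all $i$. Then there is a $\gamma$-valuation $v'$ with the same center as $v$ such that
$$v'(z_0)\geq c_0+1,\qquad v'(z_i)\geq c_i\ \ (1\leq i\leq r),\qquad a(v',X,B,\Mm)\leq a(v,X,B,\Mm)+1.$$
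\end{prop}
\begin{proof}
Since $v(z_0)$ is an integer, we may assume that $v(z_0)=c_0$. Let $C$ be the center of $v$, and write $a(\cdot)$ for log discrepancies on $X$.

\medskip

\noindent\textbf{Step 1}. In this step we construct an auxiliary g-pair.

Let $e_0:=c_0+1$, let $e_i:=c_i$ for $i\geq1$, and let $e:=\sum e_i$. Fix an integer $\lambda>a(v)+1$ and let $N:=\lambda(e+1)$. Consider
$$V:=X\times\Aa^N\times\Aa^1$$
with coordinates $\tau_1,\dots,\tau_N$ and $\epsilon$ on the last two factors, on which $\gamma$ acts trivially. Define the invariant ideals
$$\mathfrak m:=(\tau_1,\dots,\tau_N),\qquad \mathfrak a_0:=(z_0-\epsilon\tau_1^{c_0})+\mathfrak m^{e_0},\qquad \mathfrak a_i:=(z_i)+\mathfrak m^{e_i}\ \ (i\geq1).$$
On a common principalization, $\mathfrak a_i$ becomes $\Oo(-F_i)$, where $F_i$ is exceptional and $-F_i$ is nef$/V$. We pull $(X,B,\Mm)$ back to $V$ and add $-\lambda\sum F_i$ to its nef part. This lowers the log discrepancy of each valuation $w$ by $\lambda\sum w(\mathfrak a_i)$. Denote the new log discrepancy by $\tilde a(w)$. If $w_X$ is the restriction of $w$ to $\Cc(X)$, then Lemma \ref{lem: product} gives
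\begin{equation}\label{eq: penalty}
\tilde a(w)\geq a(w_X)+w(\epsilon)+\lambda w(\mathfrak m)+\lambda\sum_{i=0}^r\big(e_iw(\mathfrak m)-w(\mathfrak a_i)\big).
\end{equation}
Every term on the right is non-negative. So the new g-pair is lc. Moreover, $V$ is potentially klt.

\medskip

\noindent\textbf{Step 2}. In this step we lift $v$ to $V$.

Let $w_1$ be the Gauss extension of $v$ with $w_1(\tau_j)=1$ for all $j$, and let $g:=z_0/\tau_1^{c_0}$. Then $w_1(g)=0$. Since $c_0\geq1$, the residue of $g$ is transcendental over the residue field of $v$. Let $w$ be the Gauss extension of $w_1$ in the variable $\epsilon-g$, with weight one. It is a $\gamma$-valuation. The functions $\epsilon$ and $g$ have the same residue, so the center of $w$ is $C\times\{0\}\times\Aa^1$.

The function $g$ is regular at the generic point of the divisor defining $w_1$. Over a neighborhood of that point, replacing $\epsilon$ by $\epsilon-g$ is a change of coordinates. Thus Lemma \ref{lem: product} computes the log discrepancy of $w$. Since $z_0-\epsilon\tau_1^{c_0}=-\tau_1^{c_0}(\epsilon-g)$, we have $w(\mathfrak a_i)=e_i$ for every $i$. Therefore
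$$\tilde a(w)=a(v)+N+1-\lambda e=a(v)+\lambda+1.$$

\medskip

\noindent\textbf{Step 3}. In this step we specialize to $\epsilon=0$.

By Lemma \ref{lem: lsc twisted}, there is a $\gamma$-valuation $w'$ with center $C\times\{0\}\times\{0\}$ and $\tilde a(w')\leq a(v)+\lambda+2$. Let $v':=w'_X$. The numbers $w'(\epsilon)$, $w'(\mathfrak m)$ and $w'(\mathfrak a_i)$ are integers, and the first two are positive. Since $\lambda>a(v)+1$, inequality \eqref{eq: penalty} forces
$$w'(\mathfrak m)=1,\qquad w'(\mathfrak a_i)=e_i\ \text{ for all }i,\qquad a(v')\leq a(v)+1.$$
Hence $v'(z_i)\geq c_i$ for $i\geq1$. Both $z_0-\epsilon\tau_1^{c_0}$ and $\epsilon\tau_1^{c_0}$ have order at least $c_0+1$ along $w'$, so $v'(z_0)\geq c_0+1$.
\end{proof}

\section{A cone over a generalized pair}\label{sec: cone}

In this section we keep the assumptions of Theorem \ref{thm: main}, and suppose in addition that $U$ is affine and $\iota>1$.

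Choose $K_X$ to be the divisor of a rational top form which is an eigenvector of $\gamma$. Then the nef$/U$ divisor $-(K_X+B+\Mm_X)-\iota f^*L$ is invariant. Adding its Cartier closure to $\Mm$ changes no log discrepancy. So we may assume that
\begin{equation}\label{eq: index}
K_X+B+\Mm_X=-\iota f^*L.
\end{equation}
Let
$$p\colon Y:=\Spec_X\bigoplus_{e\geq0}\Oo_X(ef^*L)\longrightarrow X,\qquad S:=\Spec\bigoplus_{e\geq0}H^0(T,eL),$$
and let $F\subset Y$ be the zero section. The morphism $Y\to S$ is projective and surjective, and $\gamma$ acts on $Y$ over $S$. Since $L$ is a Cartier divisor on $T$, the divisor $F$ is locally defined by an invariant function.

Let $w$ be a $\gamma$-valuation centered on $Y$, and $w_X$ its restriction to $\Cc(X)$. Then $w(F)$ is an integer. A nonzero section $s\in H^0(T,eL)$ is a regular function on $S$, and
\begin{equation}\label{eq: section}
w(s)=e\,w(F)+w_X(f^*\ddiv s).
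\end{equation}

\begin{prop}\label{prop: cone}
There is an lc g-pair $(Z,B_Z,\Nn)/S$ on which $\gamma$ acts, such that $Z$ is potentially klt and equivariantly birational to $Y$ over $S$, and
\begin{equation}\label{eq: cone}
a(w,Z,B_Z,\Nn)\geq a(w_X,X,B,\Mm)+\iota\,w(F)
\end{equation}
for every divisorial valuation $w$ centered on $Y$. Equality holds if $w$ is a Gauss extension of $w_X$ with respect to a local fiber coordinate of $p$.
\end{prop}
\begin{proof}
Let $(Y,B_Y,\Nn)/S$ be the pullback of $(X,B,\Mm)$. It is lc. Since $K_Y+F\sim p^*K_X$ and $F\sim-p^*f^*L$, equation \eqref{eq: index} gives
$$K_Y+B_Y+\Nn_Y\sim_\Rr(\iota-1)F.$$
Let $\bar Y:=Y/\langle\gamma\rangle$. By the Hurwitz formula, $(Y,B_Y,\Nn)$ is the crepant pullback of an lc g-pair on $\bar Y$. Let $(Y',B',\bar\Nn)$ be a $\Qq$-factorial dlt model of this g-pair \cite{HL22}. The divisor $F$ descends to a Cartier divisor on $\bar Y$. If $F'$ is its pullback to $Y'$, then
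\begin{equation}\label{eq: principal}
K_{Y'}+B'+\bar\Nn_{Y'}-(\iota-1)F'\sim_\Rr0.
\end{equation}

The image of $F'$ in $S$ has dimension $\dim U$, whereas $\dim S=\dim T+1\geq\dim U+2$. So $F'$ is very exceptional over the Stein factorization of $Y'\to S$. By Lemma \ref{lem: very exceptional}, an MMP over this base contracts $F'$ and ends with a $\Qq$-factorial dlt g-pair $(\bar Z,B_{\bar Z},\bar\Nn)$. The divisor $K_{\bar Z}+B_{\bar Z}+\bar\Nn_{\bar Z}$ is the pushforward of the $\Rr$-principal divisor in \eqref{eq: principal}. Hence the two have the same pullback to a common resolution.

Let $q\colon Z\to\bar Z$ be the normalization in $\Cc(Y)$, and $(Z,B_Z,\Nn)$ the crepant pullback. As $Y$ and $Z$ are both proper over $S$, the same valuations are centered on them. For each such $w$ we have shown that
\begin{equation}\label{eq: crepant}
a(w,Z,B_Z,\Nn)=a(w,Y,B_Y,\Nn)+(\iota-1)w(F).
\end{equation}
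Together with Lemma \ref{lem: product}, this gives \eqref{eq: cone} and the case of equality.

Let $E$ be a prime divisor on $Z$. It lies over a prime divisor on $Y'$ which is not a component of $F'$. So $\ord_E(F)=0$, and $E$ is either a divisor on $Y$ or an lc place of $(Y,B_Y,\Nn)$. By \eqref{eq: crepant}, its log discrepancy is at most one. Thus $B_Z\geq0$, and $(Z,B_Z,\Nn)$ is an lc g-pair.

Finally, write $K_Z=q^*(K_{\bar Z}+R)$, where $R\geq0$ and $\lfloor R\rfloor=0$. Then $B_Z=q^*(B_{\bar Z}-R)$, so $R\leq B_{\bar Z}$. Since $\bar Z$ is $\Qq$-factorial, $(\bar Z,R)$ is lc, and each of its lc places is an lc place of the dlt g-pair $(\bar Z,B_{\bar Z},\bar\Nn)$. The center of such a place meets the snc locus of $(\bar Z,B_{\bar Z})$, where $(\bar Z,R)$ is klt. So there is no such place. Hence $(\bar Z,R)$ is klt, and so is $Z$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proof}

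We write $a(\cdot)$ for log discrepancies with respect to $(X,B,\Mm)$, and $a_Z(\cdot)$ for those with respect to the g-pair of Proposition \ref{prop: cone}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $\iota\leq1$, both statements follow from $a(v)\geq m$. So we may assume that $\iota>1$. Shrinking $U$ around $u$, we may assume that $U$ is affine, and that $D\sim_\Qq L$ in (2).

Let $w$ be the Gauss extension of $v$ with $w(F)=1$. It is a $\gamma$-valuation, and $a_Z(w)=a(v)+\iota$. We will modify $w$ by applying Proposition \ref{prop: raise} on $Z$. This does not change the center on $Z$, so every resulting valuation $w'$ has center $u$ on $U$. By \eqref{eq: cone},
\begin{equation}\label{eq: lower}
a_Z(w')\geq m+\iota\,w'(F).
\end{equation}
Moreover, if nonzero sections $s_j\in H^0(T,eL)$ have no common zero on $T_u$, then \eqref{eq: section} gives
\begin{equation}\label{eq: min}
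\min_jw'(s_j)=e\,w'(F).
\end{equation}

First we prove (1). Let $C$ be the center of $v$ on $T$, so that $\dim C_u=d$. For $e\gg0$ there are nonzero sections $s_0,\dots,s_d$ of $eL$ with no common zero on $C_u$, and nonzero sections $t_1,\dots,t_r$ generating $\mathcal I_C(eL)$. We take $r=0$ if $C=T$. Together these sections have no common zero on $T_u$. By \eqref{eq: section}, $w(s_i)\geq e$ and $w(t_j)\geq e+1$.

Apply Proposition \ref{prop: raise} once for each $s_i$, keeping the lower bounds for all the other sections. We obtain a $\gamma$-valuation $w'$ along which every $s_i$ and $t_j$ has order at least $e+1$, such that
$$a_Z(w')\leq a(v)+\iota+d+1.$$
By \eqref{eq: min}, the integer $w'(F)$ is at least $2$. Now \eqref{eq: lower} gives $m+2\iota\leq a(v)+\iota+d+1$, which is (1).

Now we prove (2). Let $x:=v(f^*D)$. For $e$ sufficiently large and divisible, write $eD=\ddiv s$ with $s\in H^0(T,eL)$. Choose nonzero sections $s_1,\dots,s_k$ of $eL$ such that $s,s_1,\dots,s_k$ have no common zero on $T_u$. Starting with $w_0:=w$, we construct $\gamma$-valuations $w_i$ such that, with $c_i:=w_i(F)$,
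\begin{equation}\label{eq: induction}
w_i(s)\geq e(1+x)\qquad\text{and}\qquad a_Z(w_i)\leq a(v)+\iota+k(c_i-1).
\end{equation}
Both conditions hold for $i=0$. Note that $e(1+x)=w(s)$ is an integer.

Suppose that $c_i<1+x$. We have $w_i(s_j)\geq ec_i$ for each $j$. By $k$ applications of Proposition \ref{prop: raise}, we find $w_{i+1}$ with
$$w_{i+1}(s)\geq e(1+x),\qquad w_{i+1}(s_j)\geq ec_i+1,\qquad a_Z(w_{i+1})\leq a_Z(w_i)+k.$$
By \eqref{eq: min}, $c_{i+1}\geq c_i+1$. So \eqref{eq: induction} holds for $i+1$.

After finitely many steps we have $c_i\geq1+\lceil x\rceil$. By \eqref{eq: lower} and \eqref{eq: induction},
\[a(v)\geq m+(\iota-k)(c_i-1)\geq m+(\iota-k)\lceil x\rceil.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: lefschetz}]
Let $W\to X$ be a log resolution of $B$ and of the pullback of the ideal of $\overline{\{u\}}$, such that $\Mm$ descends to $W$. By \eqref{eq: snc}, $m$ is the smallest log discrepancy of a prime divisor $E\subset W$ whose center on $U$ is $u$.

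By Bertini's theorem, the preimage $W'$ of $X'$ is a log resolution of the corresponding data on $X'$, and its crepant boundary is the restriction of the one on $W$. The intersection $E\cap W'$ has a component with center $u$ if and only if the image of $E$ in $T$ has relative dimension at least $s$ over $u$. So $\mld(X'/U\ni u,B',\Mm')$ is the smallest log discrepancy of those $E$ which have this property. By Theorem \ref{thm: main}(1), any $E$ computing $m$ has this property, since $\lceil\iota\rceil-1\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
Apply Theorem \ref{thm: main}(2) with $U$ a point, $T=\Pp^1$, $L=D=p$, $k=1$ and $\iota=2-\mu$. This gives (1). From now on we assume that $\mu=0$. The case $\gamma=\mathrm{id}$ of (1) shows that $(X,B+X_p,\Mm)$ is lc.

We prove (2). By (1), every $\gamma$-valuation $v$ satisfies
\begin{equation}\label{eq: fiber}
a(v,X,B+X_p,\Mm)=a(v)-v(X_p)\geq m.
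\end{equation}
We may assume that $m<+\infty$. It suffices to show that, for every integer $c\geq1$, there is a $\gamma$-valuation $v_c$ such that
\begin{equation}\label{eq: deep}
v_c(X_p)\geq c\qquad\text{and}\qquad a(v_c,X,B+X_p,\Mm)=m.
\end{equation}
Let $z_0,z_1$ be homogeneous coordinates on $\Pp^1$ with $p=\{z_0=0\}$. Let $v$ compute $m$, and let $w$ be its Gauss extension with $w(F)=1$. Then $a_Z(w)=m+2$. By $c$ applications of Proposition \ref{prop: raise}, we find a $\gamma$-valuation $w'$ with
$$w'(z_0)\geq1+c,\qquad w'(z_1)\geq1,\qquad a_Z(w')\leq m+2+c.$$
Let $v_c:=w'_X$. We have $w'(F)\geq1$ by \eqref{eq: min}, and $w'(z_0)=w'(F)+v_c(X_p)$ by \eqref{eq: section}. By \eqref{eq: cone} and \eqref{eq: fiber},
$$m+2+c\geq a(v_c)+2w'(F)=\big(a(v_c)-v_c(X_p)\big)+w'(z_0)+w'(F)\geq m+(1+c)+1.$$
So equality holds throughout. This gives \eqref{eq: deep}, and (2) follows.

We prove (3). Let $W\to X$ be an equivariant log resolution of $B+X_p$ as in Section \ref{sec: prelim}. Let $E_0+\sum_{i\geq1}b_iE_i$ be the crepant boundary of $(X,B+X_p,\Mm)$ over a neighborhood of $p$, where $E_0$ is the strict transform of $X_p$ and all components over $p$ are listed. By the plt assumption, $b_i<1$ for $i\geq1$. The crepant boundary of $(X_p,B_p,\Mm^p)$ on $E_0$ is $\sum_{i\geq1}b_iE_i|_{E_0}$.

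Let $\bar v$ be a $\gamma$-valuation on $X_p$, with center $\xi$ on $E_0$. Choose parameters $x_0,x_1,\dots$ of $\Oo_{W,\xi}$ as in \eqref{eq: monomial}, with $x_0$ defining $E_0$. Give $x_j$ the weight $\bar v(x_j|_{E_0})$ for $j\geq1$, and give $x_0$ any positive weight congruent to $\theta_0$. The resulting monomial valuation is a $\gamma$-valuation on $X$. By \eqref{eq: monomial}, its log discrepancy with respect to $(X,B+X_p,\Mm)$ is at most $a(\bar v,X_p,B_p,\Mm^p)$. So \eqref{eq: fiber} gives $\mld_\gamma(X_p,B_p,\Mm^p)\geq m$.

For the other inequality we may assume that $m<+\infty$. By \eqref{eq: snc} and \eqref{eq: deep}, we have $v_c(E_i)\leq m/(1-b_i)$ for $i\geq1$, while $v_c(X_p)\geq c$. Hence $v_c(E_0)>0$ for $c\gg0$, so the center $\xi$ of $v_c$ on $W$ lies in $E_0$. Choose parameters at $\xi$ as above. The monomial valuation on $E_0$ with weights $v_c(x_j)$ for $j\geq1$ is a $\gamma$-valuation. By \eqref{eq: monomial}, its log discrepancy is at most $a(v_c,X,B+X_p,\Mm)=m$. This proves (3).
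\end{proof}

\end{document}
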